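\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}

\title{Obstructions to 3--move reduction beyond Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Link, 3--move, Burnside group, Fox coloring, commutative kei, Grassmann algebra, lower central series, Jones polynomial, Borromean rings, Montesinos--Nakanishi conjecture}
\subjclass[2020]{57K10, 57K12, 57K14, 20N05}

\begin{document}

\begin{abstract}
D\k{a}bkowski and Przytycki disproved the Montesinos--Nakanishi 3--move conjecture with the third Burnside group of a link. We show that this group is far from a complete obstruction. The torus link $T(6,18)$ has the Burnside group of a trivial link, but cannot be reduced to one by 3--moves. The number of 3--move classes of links whose Burnside group is free of rank $r$ grows at least doubly exponentially in $r$, and no finite list of finite commutative keis detects all of them. We also show that a logarithmic derivative of the Jones polynomial at $e^{i\pi/3}$, taken modulo the Eisenstein integers, is preserved by 3--moves. This answers a question of Przytycki about the 2--parallel of the Borromean rings, and gives a link which is not 3--move equivalent to its mirror image.
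\end{abstract}

\maketitle

A 3--move inserts or removes three half-twists on two parallel strands of an unoriented link. Call a link \emph{reducible} if 3--moves turn it into a trivial link $T_n$, for some number $n$ of components. The Montesinos--Nakanishi conjecture \cite[Problem 1.59(1)]{Kir} asserted that every link is reducible.

D\k{a}bkowski and Przytycki \cite{DP1} refuted it with the group $B_L(3)=\pi_1(M_L^{(2)})/(a^3)$, where $M_L^{(2)}$ is the double branched cover. This group is a 3--move invariant, and for $T_{r+1}$ it is the free Burnside group $B(r,3)$. It is not free for the closure $\hat\gamma=T(5,10)$ of $\gamma=(\sigma_1\sigma_2\sigma_3\sigma_4)^{10}$, or for the 2--parallel $L_{2BR}$ of the Borromean rings. Two questions remain.

\begin{question}\label{q}\leavevmode
\begin{enumerate}
\item Is $L$ reducible whenever $B_L(3)$ is a free Burnside group?
\item {\rm(Przytycki \cite[footnote 15]{Pr2})} The links $L_{2BR}$ and $\hat\gamma\sqcup T_1$ both have Burnside groups of order $3^{21}$. Are they 3--move equivalent?
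\end{enumerate}
\end{question}

The Burnside method was extended to other moves in \cite{DP2}. Bakshi, Burton, Guo, Ibarra, Montoya-Vega, Mukherjee and Przytycki \cite{BBG} proved that a link with at most 20 crossings is reducible or is 3--move equivalent to $\hat\gamma$, possibly with trivial components added. So (1) has a positive answer in that range. Niebrzydowski and Przytycki \cite{NP} observed that colorings by any commutative kei are preserved by 3--moves. Saki and Faghihi \cite{SF} recently asked whether keis satisfying a Burnside identity can distinguish links that the cores of Burnside groups cannot.

\begin{remark}\label{rem}
Put $r(L)=\dim H_1(M_L^{(2)};\Z_3)$, where $\Z_3=\Z/3$. Then $L$ has $3^{r(L)+1}$ Fox 3--colorings, and this number is preserved by 3--moves. Hence the only trivial link to which $L$ can be reduced is $T_{r(L)+1}$. A 3--move between two different components joins them, so every 3--move class below contains knots.
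\end{remark}

Both parts of Question \ref{q} have negative answers. Theorem \ref{main} settles (1), with doubly exponentially many classes of counterexamples, and answers the question of \cite{SF} affirmatively for exponent 3. Theorem \ref{jones} settles (2), by a second and independent obstruction.

Our first obstruction comes from a kei built out of anticommuting variables. Exterior algebras are a classical source of commutative Moufang loops, and hence of commutative keis \cite{Bru,Mal,Smi}. The form used in the proof of Proposition \ref{inv} is the one underlying Shestakov's superalgebra $B(1,2)$ \cite{She}; see also \cite{GS}. What is new here is the application to links.

\begin{definition}\label{def}
A \emph{kei} is a set $Y$ with an operation $*$ for which the maps $R_y(x)=x*y$ are involutions with $R_y(y)=y$ and $R_{y*z}=R_zR_yR_z$. It is \emph{commutative} if $x*y=y*x$. A \emph{$Y$--coloring} of a diagram labels the arcs by elements of $Y$, so that at a crossing with overarc labeled $y$ the labels of the underarcs are exchanged by $R_y$.

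Let $\Lambda=\Lambda^\ev\oplus\Lambda^\od$ be a supercommutative $\Z_3$--algebra, for example a Grassmann algebra. Put $X(\Lambda)=\Lambda^\od\times\Lambda^\od$, and define
\begin{equation}\label{op}
Q(p)=p_1p_2,\qquad p*q=-p-q+Q(p-q)\,q .
\end{equation}
For a diagram $D$, take the Grassmann algebra over $\Z_3$ with a pair of generators $p=(p_1,p_2)$ for each arc. Let $\A(D)$ be its quotient by both coordinates of $p*q-p'$ for each crossing with overarc $q$ and underarcs $p,p'$.
\end{definition}

The \emph{core} of a group of exponent 3, with $x*y=yx^{-1}y$, is a commutative kei. The core of $\Z_3$ gives Fox 3--colorings.

\begin{proposition}\label{inv}
$X(\Lambda)$ is a commutative kei. The number of colorings by a finite commutative kei, and the isomorphism type of the algebra $\A(D)$, are link invariants preserved by 3--moves.
\end{proposition}

\begin{proof}
Put $\langle p,q\rangle=p_1q_2+q_1p_2$. On the $\Lambda^\ev$--module $E=\Lambda^\ev\oplus X(\Lambda)$ consider the symmetric bilinear form
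\[
(x_0,p)\cdot(y_0,q)=x_0y_0+\langle p,q\rangle .
\]
The vector $\hat p=(1-Q(p),p)$ satisfies $\hat p\cdot\hat p=1$. Conversely, suppose that $x=(x_0,p)$ has $x\cdot x=1$ and that $x_0-1$ is nilpotent. Then $x_0^2=(1-Q(p))^2$ and $x_0+1-Q(p)$ is invertible, so $x=\hat p$. It follows that the isometric involutions
\[
R_q(x)=2(x\cdot\hat q)\,\hat q-x
\]
preserve the set of all $\hat p$. Being reflections, they make it a kei. We have
\[
\hat p\cdot\hat q=1-Q(p-q)+Q(p)Q(q),\qquad Q(q)q=0,\qquad 2=-1,
\]
so the operation of this kei is \eqref{op}. It is commutative because $Q(p-q)(p-q)=0$.

The invariance of colorings is from \cite{NP}. The kei axioms take care of Reidemeister moves. In a commutative kei, three half-twists change a pair of colors by
\[
(x,y)\mapsto(y,x*y)\mapsto(x*y,x)\mapsto(x,y).
\]
For $Y=X(\Lambda)$ the resulting bijections between colorings are natural in $\Lambda$. The $X(\Lambda)$--colorings of $D$ are exactly the parity-preserving homomorphisms $\A(D)\to\Lambda$. By Yoneda's lemma, $\A(D)$ is invariant as well.
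\end{proof}

The $n$--strand braid group acts on $Y^n$, with $\sigma_i$ replacing $(x_i,x_{i+1})$ by $(x_{i+1},x_i*x_{i+1})$. The colorings of a closed braid are the fixed points of the braid. Let $G_Y$ be the group generated by the products $R_yR_z$.

We write $\Gamma_k$ for the $k$th term of a lower central series, and $F_N$ for the free group on $m_1,\dots,m_N$. For $w\in F_{N-1}$, let $\beta_w$ be the pure $N$--braid whose first $N-1$ strands are straight and whose last strand winds around them along $w$. Let $L_w$ be the closure of the $2N$--braid obtained by doubling every strand of $\beta_w$. For $S=\{s_1<\dots<s_k\}$ put
\[
w_S=[\cdots[[m_{s_1},m_{s_2}],m_{s_3}],\dots,m_{s_k}] .
\]
Write $L_N$ for $L_{w_S}$ with $S=\{1,\dots,N-1\}$. This is the 2--parallel of an $N$--component Brunnian link, and $L_3=L_{2BR}$.

\begin{lemma}\label{act}
Let $Y$ be a kei.
\begin{enumerate}
\item The braid $(\sigma_1\cdots\sigma_5)^{18}$ acts on $(x_1,\dots,x_6)$ by applying $g^3$ to every entry, where $g=R_{x_6}\cdots R_{x_1}\in G_Y$.
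\item Let $w\in\Gamma_kF_{N-1}$. There are words $\ell_1,\dots,\ell_N\in\Gamma_kF_N$ such that the double of $\beta_w$ applies $\ell_j(g_1,\dots,g_N)$ to $x_{2j-1}$ and $x_{2j}$, where $g_j=R_{x_{2j}}R_{x_{2j-1}}$. Setting $m_N=1$ turns $\ell_N$ into $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The braid $\sigma_1\cdots\sigma_5$ sends $(x_1,\dots,x_6)$ to $(x_2,\dots,x_6,gx_1)$ and does not change $g$. Iterate 18 times.

(2) When one pair of strands passes under another, both of its colors are acted on by $g^{\pm1}$, where $g$ is the product of reflections belonging to the upper pair. These products therefore obey the Wirtinger relations of $\beta_w$. So the action has the stated form, with $\ell_j$ the longitude of the $j$th strand, and the last assertion is the definition of $\beta_w$.

It remains to show that $\ell_j\in\Gamma_kF_N$. The braid $\beta_w$ lies in $\Gamma_k$ of the pure braid group, which acts trivially on $F_N/\Gamma_2F_N$. Hence $\beta_w$ acts trivially on $F_N/\Gamma_{k+1}F_N$ \cite{And}, that is, $[\ell_j,m_j]\in\Gamma_{k+1}F_N$. In the free Lie ring only multiples of $m_j$ commute with $m_j$, and $m_j$ has exponent sum zero in $\ell_j$. Thus $\ell_j\in\Gamma_kF_N$.
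\end{proof}

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item The torus link $T(6,18)$ has Burnside group $B(5,3)$ and is not reducible. For every $r\ge5$ there is a link with Burnside group $B(r,3)$ which is not reducible.
\item No link $L_N$ with $N\ge3$ is reducible. For $N\ge5$ its Burnside group is $B(2N-1,3)$. Given finitely many finite commutative keis, $L_N$ has as many colorings as $T_{2N}$ by each of them, for all large $N$.
\item For all large $r$, the links with Burnside group $B(r,3)$ form at least
\[
3^{\,2^{r/2}/(2r)}
\]
different 3--move classes.
\end{enumerate}
\end{theorem}

For comparison, the Burnside group of a link with $r(L)=r$ is a quotient of $B(r,3)$, which has order $3^{O(r^3)}$. So Burnside groups can separate these links into at most $3^{O(r^6)}$ classes.

\begin{proof}
We first find the Burnside groups. Let $Y$ be the core of a group $G$ of exponent 3. Then $R_yR_z(x)=yz^{-1}xz^{-1}y$, so $G_Y$ is a quotient of a subgroup of $G\times G^{\mathrm{op}}$. It therefore has exponent dividing 3, and its nilpotency class is at most 3 by the theorem of Levi and van der Waerden \cite{LW}. By Lemma \ref{act}, the braid $(\sigma_1\cdots\sigma_5)^{18}$ and the doubles of the braids $\beta_w$ with $w\in\Gamma_4$ act trivially on tuples in $Y$.

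By Wada's theorem \cite{Wa}, in the form used in \cite{DP1}, the Burnside group of a closed $n$--braid is obtained from $B(n,3)$ as follows: require that the braid fix the tuple of free generators in the core, and put one generator equal to 1. For the braids above, with any number of straight strands added, the result is $B(n-1,3)$.

Next we note a criterion. Suppose that an $n$--braid acts trivially on Fox 3--colorings but moves some tuple in $Y^n$, where $Y$ is a finite commutative kei. Its closure then has fewer than $|Y|^n$ colorings. By Remark \ref{rem} and Proposition \ref{inv} it is not reducible.

(1) Lemma \ref{cube} below gives a finite kei $X(\Lambda)$ and elements $a,b,v,p$ with $g^3p\ne p$, where $g=R_aR_{a+b}R_bR_v$. By Lemma \ref{act}, the braid $(\sigma_1\cdots\sigma_5)^{18}$ moves the tuple $(p,p,v,b,a+b,a)$. The criterion applies to this braid, and to the braid obtained by adding $r-5$ straight strands.

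(2) For the core $Y$ of $\Z_3$ the group $G_Y$ is abelian. So the braid defining $L_N$ acts trivially on Fox 3--colorings when $N\ge3$. Give the $j$th pair of strands the colors $(v_j,0)$ in $X(\Lambda)$ for $j<N$, and give the last pair the colors $(p,p)$. Then $g_N=1$, and the last color becomes $w_S(g_1,\dots,g_{N-1})p$. By Lemma \ref{lie}(3) below, this differs from $p$ for suitable choices. The criterion applies.

For a finite commutative kei $Y$ we have $(R_yR_z)^3=1$ for all $y,z$, and $G_Y$ is a 3--group by a theorem of Fischer \cite{Fis} (see also \cite[Chapter I]{Man}). If $N-1$ exceeds the nilpotency class of $G_Y$, then the braid acts trivially on $Y^{2N}$ by Lemma \ref{act}.

(3) Put $n=r+1$ and $N=\lfloor n/2\rfloor$, and fix an odd $k$ with $5\le k\le N-1$. To each family of exponents $\varepsilon_S\in\{0,1,2\}$, indexed by the $k$--subsets $S$ of $\{1,\dots,N-1\}$, assign the word
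\[
w=\prod_S w_S^{\varepsilon_S}\in\Gamma_kF_{N-1},
\]
with the factors in a fixed order. Consider $L_w$, with one trivial component added if $n$ is odd. It is a closed $n$--braid with Burnside group $B(r,3)$.

Let $\Lambda$ be the Grassmann algebra on the $2n$ coordinates of $x_1,\dots,x_n$, and let $\m$ be its augmentation ideal. The algebra $\A$ of this link is $\Lambda/I_w$, where $I_w$ is generated by the $2n$ coordinates of the differences between the bottom and top colors. By Lemmas \ref{act} and \ref{lie}(1), $I_w\subset\m^k$. The image $J_w$ of $I_w$ in $\m^k/\m^{k+1}$ is spanned by the degree $k$ parts of these generators, so $\dim J_w\le2n$.

An isomorphism $\Lambda/I_w\cong\Lambda/I_{w'}$ induces an isomorphism of the associated graded algebras. It thus gives an element of $GL(\m/\m^2)=GL_{2n}(\Z_3)$ carrying $J_w$ to $J_{w'}$. Consequently, as the link ranges over one 3--move class, the spaces $J_w$ together contain at most $3^{4n^2+2n}$ elements.

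Let $\rho_w\in J_w$ be the degree $k$ part of the first coordinate of the relation from strand $2N$. Substitute $x_{2j}=0$ for $j\le N$ and $x_{2N-1}=0$, and write $v_j=x_{2j-1}$ for $j<N$. By Lemma \ref{lie}(2), $\rho_w$ becomes the first coordinate of $\sum_S\varepsilon_Su_S$. The first coordinates of the $u_S$ are nonzero and are multilinear in different sets of variables, so they are linearly independent. Hence different families $(\varepsilon_S)$ give different elements $\rho_w$, and the number of 3--move classes is at least
\[
3^{\binom{N-1}{k}-4n^2-2n}.
\]
The numbers $\binom{N-1}{k}$ with $k$ odd have sum $2^{N-2}$. The largest of them is therefore at least $2^{N-1}/N\ge2^{r/2}/(r+1)$, and for large $r$ it has $k\ge5$. The bound follows.
\end{proof}

\begin{lemma}\label{cube}
Let $\Lambda$ be the Grassmann algebra over $\Z_3$ on $\alpha,\alpha',\xi,\eta,\theta$. Put $a=(\alpha,0)$, $b=(\alpha',0)$, $v=(\xi,\eta)$ and $g=R_aR_{a+b}R_bR_v$. Then
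\[
g^3(0,\theta)=(\alpha\alpha'\xi\theta\eta,\ \theta).
\]
\end{lemma}

\begin{proof}
For odd $\mu$, formula \eqref{op} gives $p*(\mu,0)=(-p_1-\mu+Q(p)\mu,\,-p_2)$. Apply $R_0,R_b,R_{a+b},R_a$ to $p$ in turn. The second coordinate changes sign each time, and the successive first coordinates are
\[
-p_1,\qquad p_1-\alpha'+Q(p)\alpha',\qquad -p_1-\alpha+Q(p)\alpha-\alpha'p_2\alpha,\qquad p_1+\alpha'p_2\alpha .
\]
So $h=R_aR_{a+b}R_bR_0$ is the map $(p_1,p_2)\mapsto(p_1+cp_2,p_2)$, where $c=\alpha\alpha'$. Since $R_0(p)=-p$, we get
\[
g(p)=h\bigl(p+v-Q(p-v)v\bigr).
\]
Put $z=\xi\theta\eta$. Starting from $(0,\theta)$, three applications of this formula give
\[
\begin{array}{c|c|c}
p & Q(p-v)v & g(p)\\ \hline
(0,\theta) & (0,-z) & (\xi+c(\theta+\eta+z),\ \theta+\eta+z)\\
(\xi+c(\theta+\eta+z),\ \theta+\eta+z) & (-cz,0) & (-\xi-c\theta,\ \theta-\eta+z)\\
(-\xi-c\theta,\ \theta-\eta+z) & (-cz,z) & (cz,\ \theta)
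\end{array}
\]
as claimed.
\end{proof}

\begin{lemma}\label{lie}
Let $\Lambda$ be a finitely generated Grassmann algebra over $\Z_3$, with augmentation ideal $\m$.
\begin{enumerate}
\item If $g\in\Gamma_kG_{X(\Lambda)}$, then $gp\equiv p\pmod{\m^k}$ for all $p$.
\item Let $g_j=R_0R_{v_j}$, let $k$ be odd, and let $w=\prod w_S^{\varepsilon_S}$ with $|S|=k$ in each factor. Then
\[
w(g_1,g_2,\dots)(0)\equiv\sum\varepsilon_Su_S\pmod{\m^{k+1}},
\]
where $u_S$ is a multilinear expression in the $v_s$, $s\in S$. The first coordinate of $u_S$ is nonzero when the coordinates of the $v_s$ are distinct generators.
\item Let $|S|=k$ be arbitrary. If $\Lambda$ has at least $k+1$ generators, the $v_j$ can be chosen so that $w_S(g_1,g_2,\dots)$ is not the identity of $X(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We let the reflections act linearly on $E$, as in Proposition \ref{inv}, and filter $E$ by the powers of $\m$. Write $O(k)$ for an operator that raises the filtration by at least $k$. If $U=O(i)$ and $V=O(j)$ with $i,j\ge1$, then the group commutator of $1+U$ and $1+V$ is $1+(UV-VU)+O(i+j+1)$. Since $R_q=R_0+O(1)$, every product of two reflections is $1+O(1)$. This proves (1).

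Expanding the reflections gives
\[
R_0R_v=1+\tau_v+O(2),\qquad \tau_v(x_0,p)=(-\langle p,v\rangle,\ x_0v).
\]
Put $D_{a,b}\,p=\langle p,a\rangle b-\langle p,b\rangle a$. This map is skew with respect to $\langle\ ,\ \rangle$, and composing the operators gives
\[
[\tau_a,\tau_b](x_0,p)=(0,D_{a,b}\,p),\qquad [[\tau_a,\tau_b],\tau_c]=\tau_{D_{a,b}c}.
\]
Take $S=\{1,\dots,k\}$ for ease of notation. Define $u_1=v_1$ and $u_{j+2}=D_{u_j,v_{j+1}}v_{j+2}$ for odd $j$. Then
\[
w_S(g_1,g_2,\dots)=
\begin{cases}
1+\tau_{u_k}+O(k+1), & k\text{ odd},\\
1+(0\oplus D_{u_{k-1},v_k})+O(k+1), & k\text{ even}.
\end{cases}
\]
For odd $k$, evaluating at $\hat0=(1,0)$ gives the congruence in (2), with $u_S=u_k$.

Now take distinct generators $\theta_1,\dots,\theta_{k+1}$. Put $v_j=(\theta_j,0)$ for odd $j$ and $v_j=(0,\theta_j)$ for even $j$. Inductively $\langle v_{j+2},u_j\rangle=0$ and $u_{j+2}=\theta_{j+1}\theta_{j+2}u_j$, so
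\[
u_j=(\theta_1\cdots\theta_j,\ 0)\ne0 .
\]
This completes (2), and proves (3) for odd $k$. For even $k$, the operator $w_S(g_1,g_2,\dots)$ moves the vector $(0,v_{k+1})=\hat v_{k+1}-\hat0$ by $(0,u_{k+1})$ modulo $\m^{k+2}$. It therefore moves $\hat v_{k+1}$ or $\hat0$.
\end{proof}

Neither Burnside groups nor kei colorings can tell a link from its mirror image. Our second obstruction can. It comes from the Jones polynomial $V_L$, which we regard as a Laurent polynomial in $s=t^{1/2}$. Put $s_0=e^{i\pi/6}$ and $\omega=e^{2\pi i/3}$. Lickorish and Millett \cite{LM} proved that a link with $c$ components satisfies
\begin{equation}\label{lm}
V_L(s_0)=\pm i^{\,c-1}(i\sqrt3)^{r(L)} .
\end{equation}
So the value at $s_0$ gives no obstruction to reducibility, and we look at the derivative.

\begin{definition}
With the prime denoting $d/ds$, put
\[
\kappa(L)=\frac{s_0V_L'(s_0)}{V_L(s_0)}-r(L)\frac{i}{\sqrt3}\ \in\ \mathbb Q(\omega)/\Z[\omega].
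\]
\end{definition}

The first term lies in $\mathbb Q(\omega)$ because $V_L\in s^{c-1}\Z[s^{\pm2}]$. Multiplying $V_L$ by $\pm s^a$ with $a\in\Z$ adds $a$ to that term. Hence $\kappa$ does not depend on the orientation, and it can be computed from any polynomial equal to $V_L$ up to such a factor. We denote this relation by $\doteq$.

\begin{proposition}\label{kappa}
The invariant $\kappa$ is preserved by 3--moves. It vanishes on trivial links and is additive under split union. The mirror image of $L$ has invariant $-\overline{\kappa(L)}$.
\end{proposition}

\begin{proof}
Let $D_3$ be obtained from a diagram $D_0$ by inserting three half-twists. Let $D_\infty$ be obtained from $D_0$ by reconnecting the same two strands in the other crossingless way. The Kauffman bracket satisfies (compare \cite{Pr1})
\[
\langle D_3\rangle=A^{\pm3}\langle D_0\rangle+A^{\mp3}(A^4-1+A^{-4})\langle D_\infty\rangle ,
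\]
where $s=A^{-2}$. For any orientations, the writhe of $D_3$ differs from those of $D_0$ and $D_\infty$ by odd numbers. So there are integers $a,b$ with
\[
V_{D_3}=\pm s^aV_{D_0}\pm s^b\,\Phi\,V_{D_\infty},\qquad \Phi=s^2-1+s^{-2}.
\]
We have $\Phi(s_0)=0$ and $s_0\Phi'(s_0)=2i\sqrt3$. Since $r(D_3)=r(D_0)$, it follows that
\[
\kappa(D_3)-\kappa(D_0)\equiv\pm2i\sqrt3\,s_0^{\,b-a}\,\frac{V_{D_\infty}(s_0)}{V_{D_0}(s_0)}\pmod{\Z}.
\]
The Fox 3--colorings of $D_0$ in which the two strands have equal colors form a subspace of codimension at most 1, and they also color $D_\infty$. Thus $r(D_\infty)\ge r(D_0)-1$. By \eqref{lm} the right side is an algebraic integer. It lies in $\mathbb Q(\omega)$, and therefore in $\Z[\omega]$.

For $\delta=s+s^{-1}$ we have $s_0\delta'(s_0)/\delta(s_0)=i/\sqrt3$. The statements on trivial links and split unions now follow from $V_{L\sqcup L'}=-\delta V_LV_{L'}$ and $r(L\sqcup L')=r(L)+r(L')+1$. Mirroring replaces $s$ by $s^{-1}$, and $s_0^{-1}=\overline{s_0}$.
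\end{proof}

\begin{lemma}\label{values}
We have
\[
\kappa(\hat\gamma)=\frac{i}{\sqrt3},\qquad
\kappa(L_{2BR})=-\frac{i}{\sqrt3},\qquad
\kappa(T(7,14))=\pm\frac13-\frac{i}{\sqrt3},
\]
where the last sign depends on the handedness of the torus link.
\end{lemma}

\begin{proof}
Put $\{k\}=s^k-s^{-k}$ and $[k]=\{k\}/\{1\}$. The full twist acts as a scalar in each irreducible representation of the Temperley--Lieb algebra. Jones's trace formula \cite{Jon} therefore gives, for one of the two mirror images,
\[
V_{T(n,kn)}\doteq\sum_{0\le p\le n/2}\left(\binom np-\binom n{p-1}\right)\frac{[n-2p+1]}{[2]}\;t^{-kp(n+1-p)} .
\]
In particular,
\begin{align*}
V_{T(5,10)}&\doteq P_5=5+4(t^5+t^7)+t^{14}+t^{16}+t^{18},\\
V_{T(7,14)}&\doteq P_7=14+14(t^5+t^7)+6(t^{14}+t^{16}+t^{18})+t^{27}+t^{29}+t^{31}+t^{33}.
\end{align*}
At $t=e^{i\pi/3}$ we find
\[
P_5=9,\qquad t\frac{dP_5}{dt}=27+3i\sqrt3,\qquad P_7=27,\qquad t\frac{dP_7}{dt}=72+9i\sqrt3 .
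\]
By \eqref{lm} the two links have $r=4$ and $r=6$. As $s\,d/ds=2t\,d/dt$, their invariants are $6-2i/\sqrt3$ and $16/3-4i/\sqrt3$. Now use $3i/\sqrt3=1+2\omega\in\Z[\omega]$. The value $i/\sqrt3$ is unchanged by mirroring.

For $L_{2BR}$ we use Habiro's formula \cite[Theorem 14.1]{Hab}. Color the 0--framed Borromean rings by the representations of dimensions $n_1,n_2,n_3$, and normalize so that the unknot with color $n$ has value $[n]$. The colored Jones polynomial is then
\[
\sum_{p\ge0}(-1)^p\,(\{p\}!)^2\,\frac{\{2p+1\}!}{\{1\}}\ \prod_{j=1}^3\genfrac{[}{]}{0pt}{}{n_j+p}{2p+1},
\]
where $\{p\}!=\{1\}\cdots\{p\}$ and the brackets are the corresponding quantum binomial coefficients. Doubling a component amounts to summing over the colors $1$ and $3$. Terms with $p>0$ occur only when all three colors are $3$, so
\[
\delta\,V_{L_{2BR}}\doteq\delta^6-\{1\}^4[2][3][4]^3+\{1\}^8[2]^3[3][4][5].
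\]
Put $y=\delta^2$. Then $\{1\}^2=y-4$, $[3]=y-1$, $[4]=\delta(y-2)$ and $[5]=y^2-3y+1$. Hence $V_{L_{2BR}}\doteq\delta^5(1+F(y))$, where
\[
F(y)=\frac{(y-4)^2(y-1)(y-2)}{y}\Bigl((y-4)^2(y^2-3y+1)-(y-2)^2\Bigr).
\]
At $s_0$ we have $y=3$, $s\,dy/ds=2i\sqrt3$, $F=0$ and $dF/dy=-2/3$. So $r=5$ and $\kappa(L_{2BR})=-4i/\sqrt3\equiv-i/\sqrt3$.
\end{proof}

\begin{theorem}\label{jones}\leavevmode
\begin{enumerate}
\item The links $T_6$, $\hat\gamma\sqcup T_1$ and $L_{2BR}$ lie in three different 3--move classes. Moreover, $L_{2BR}$ is not 3--move equivalent to any link with at most 20 crossings.
\item The torus link $T(7,14)$ is not 3--move equivalent to its mirror image, although the two links have isomorphic Burnside groups and equally many colorings by every finite kei.
\end{enumerate}
\end{theorem}

\begin{proof}
The numbers $i/\sqrt3$, $2i/\sqrt3$ and $2/3$ are not in $\Z[\omega]$, since their norms are not integers. In (1) the three links have $\kappa$ equal to $0$, $i/\sqrt3$ and $-i/\sqrt3$, and these values are distinct. By the theorem of \cite{BBG} quoted above, a link with at most 20 crossings has $\kappa=0$ or $\kappa=i/\sqrt3$.

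In (2) the two values of $\kappa$ differ by $2/3$. Reflecting a diagram in a line of its plane gives a diagram of the mirror image, with the same core relations and the same kei colorings.
\end{proof}

In particular, the Jones polynomial alone proves the theorem of \cite{DP1}. Neither of our two obstructions contains the other. Theorem \ref{jones}(2) shows this in one direction. In the other, the trace formula with $n=6$ and $k=3$ gives $\kappa(T(6,18))=0$.

These results do not classify links up to 3--moves. The examples of Theorem \ref{main} start at $r(L)=5$, and we have not decided Question \ref{q}(1) for $r(L)\le4$. It remains open even whether a link with only trivial Fox 3--colorings is reducible. We also have no upper bound to set against Theorem \ref{main}(3), and do not know whether each value of $r$ gives only finitely many classes. The natural next problem is whether $L$ must be reducible when it has $|Y|^{r(L)+1}$ colorings by every finite commutative kei $Y$.

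\begin{thebibliography}{99}

\bibitem{And} S. Andreadakis, \emph{On the automorphisms of free groups and free nilpotent groups}, Proc. London Math. Soc. 15 (1965) 239--268.

\bibitem{BBG} R.\,P. Bakshi, B.\,A. Burton, H. Guo, D. Ibarra, G. Montoya-Vega, S. Mukherjee, J.\,H. Przytycki, \emph{The Montesinos--Nakanishi 3-move conjecture for links up to 20 crossings}, arXiv:2502.17711.

\bibitem{Bru} R.\,H. Bruck, \emph{A survey of binary systems}, Springer (1958).

\bibitem{DP1} M.\,K. D\k{a}bkowski, J.\,H. Przytycki, \emph{Burnside obstructions to the Montesinos--Nakanishi 3--move conjecture}, Geom. Topol. 6 (2002) 355--360.

\bibitem{DP2} M.\,K. D\k{a}bkowski, J.\,H. Przytycki, \emph{Unexpected connections between Burnside groups and knot theory}, Proc. Natl. Acad. Sci. USA 101 (2004) 17357--17360.

\bibitem{Fis} B. Fischer, \emph{Distributive Quasigruppen endlicher Ordnung}, Math. Z. 83 (1964) 267--303.

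\bibitem{GS} A.\,N. Grishkov, I.\,P. Shestakov, \emph{Commutative Moufang loops and alternative algebras}, J. Algebra 333 (2011) 1--13.

\bibitem{Hab} K. Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. 171 (2008) 1--81.

\bibitem{Jon} V.\,F.\,R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987) 335--388.

\bibitem{Kir} R. Kirby, \emph{Problems in low-dimensional topology}, in: Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2 (1997) 35--473.

\bibitem{LW} F. Levi, B.\,L. van der Waerden, \emph{\"Uber eine besondere Klasse von Gruppen}, Abh. Math. Sem. Univ. Hamburg 9 (1933) 154--158.

\bibitem{LM} W.\,B.\,R. Lickorish, K.\,C. Millett, \emph{Some evaluations of link polynomials}, Comment. Math. Helv. 61 (1986) 349--359.

\bibitem{Mal} J.-P. Malbos, \emph{Sur la classe de nilpotence des boucles commutatives de Moufang et des espaces m\'ediaux}, C. R. Acad. Sci. Paris S\'er. A 287 (1978) 691--693.

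\bibitem{Man} Yu.\,I. Manin, \emph{Cubic forms}, second edition, North-Holland (1986).

\bibitem{NP} M. Niebrzydowski, J.\,H. Przytycki, \emph{Burnside kei}, Fund. Math. 190 (2006) 211--229.

\bibitem{Pr1} J.\,H. Przytycki, \emph{$t_k$ moves on links}, in: Braids, Contemp. Math. 78 (1988) 615--656.

\bibitem{Pr2} J.\,H. Przytycki, \emph{Skein module deformations of elementary moves on links}, Geom. Topol. Monogr. 4 (2002) 313--335.

\bibitem{SF} A. Saki, U. Faghihi, \emph{Burnside identities in involutory quandles and group cores}, arXiv:2612.00582.

\bibitem{She} I.\,P. Shestakov, \emph{Prime alternative superalgebras of arbitrary characteristic}, Algebra i Logika 36 (1997) 675--716.

\bibitem{Smi} J.\,D.\,H. Smith, \emph{Exterior algebra representations of commutative Moufang loops}, Arch. Math. 34 (1980) 393--398.

\bibitem{Wa} M. Wada, \emph{Group invariants of links}, Topology 31 (1992) 399--406.

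\end{thebibliography}

\end{document}
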